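\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{euscript}
\usepackage[bookmarks]{hyperref}

\def\Z{\mathbb{Z}}
\def\g{\gamma}
\def\M{\mathscr{M}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reversethm}{Theorem~\ref{thm:reverse}}
\newtheorem*{generalthm}{Theorem~\ref{thm:general}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Commutators, metabelian groups, and the Telescope Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $H$ is called para-$G$ if some homomorphism from $G$ to $H$ induces
isomorphisms on all lower central quotients. The Telescope Theorem of Baumslag,
Mikhailov and Orr shows that this relation is symmetric for finitely generated,
residually nilpotent metabelian groups, and that its classes are classified by a
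localization, the telescope. We give a short proof of the whole theorem. The
homomorphism from $H$ back to $G$ is written down directly, as a map
$x\mapsto x\prod[x,y_i]^{e_i}$ with $y_i\in G$, and the same maps give the
properties of the telescope. The proof uses one commutator identity and
Nakayama's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

\subsection{Preliminary remarks}
In \cite{BMO1} and \cite{BMO2}, Baumslag, Mikhailov and Orr approached the
Isomorphism Problem for finitely generated metabelian groups by way of the lower
central series. Their main result is the Telescope Theorem
\cite[Theorem~5.8]{BMO2}. The purpose of this paper is to prove it more simply.
As in \cite{BMO2}, an {\em $\M$-group} will be a metabelian group which is
finitely generated and residually nilpotent.

\begin{definition}
A homomorphism $X\to Y$ is a {\em para-isomorphism} if the induced map
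$X/\g_n(X)\to Y/\g_n(Y)$ is an isomorphism for every $n$. When such a
homomorphism exists, $Y$ is said to be {\em para-$X$}.
\end{definition}

\subsection{The telescope}
The derived group $A$ of a metabelian group $G$ is a module over $\Z[G/A]$, a
point of view due to Hall \cite{Hall}. The telescope $\tau(G)$ of an $\M$-group
is obtained by enlarging $A$ to the module $A_S$ in which all ring elements of
coefficient sum $1$ act invertibly. The construction originates in Levine's
algebraic closure of a group \cite{Levine}.

The proof in \cite{BMO2} rests on an analysis of this large group. It computes
the lower central series of $\tau(G)$, compares the filtrations of $A$ and $A_S$
by the powers of the augmentation ideal, and uses both the residual nilpotence
of $\tau(G)$ and the Hopf property of finitely generated nilpotent groups. The
symmetry of the relation ``para'' is deduced at the end. None of these four
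ingredients is needed below, and the symmetry is proved without the telescope.

\subsection{Endomorphisms defined by commutators}
Our tool is the family of endomorphisms
\[
x\mapsto x[x,y_1]^{e_1}\cdots[x,y_k]^{e_k}
\]
of a metabelian group. These maps are not new. They go back at least to Kuz'min
\cite{Kuzmin}, and Endimioni \cite[Propositions~1.1 and~1.2]{Endimioni} records
that they are endomorphisms, and automorphisms if the group is nilpotent. With
all exponents equal to $1$ they appear in \cite[Lemma~5.4]{BMO2}, where they are
credited to C.~F.~Miller~III and serve to identify certain subgroups of
$\tau(G)$ with $G$. We keep that use of them. Our appeal to Nakayama's lemma
corresponds to the determinant argument of \cite[Lemma~4.3]{BMO2}, and the last
step in our proof of the Telescope Theorem follows the outline given there.

The new step is to apply these maps to the group $H$ which is to be compared
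with $G$, while taking the $y_i$ in $G$. A suitable one carries $H$ into $G$,
and this fact alone forces the two groups to have the same lower central
quotients (Lemma~\ref{lemma:key}). The same observation, applied inside
$\tau(G)$, replaces the calculation of its lower central series.

\section{Our main results}\label{section:main}

\subsection{Para-equivalence}
The homomorphism in the reverse direction comes from the following theorem.

\begin{reversethm}
Let $H$ be a finitely generated metabelian group and let $G$ be a subgroup such
that $H=G[H,H]$. Then there are $y_1,\dots,y_k\in G$ and $e_1,\dots,e_k\in\Z$
such that $x\mapsto x[x,y_1]^{e_1}\cdots[x,y_k]^{e_k}$ is a para-isomorphism from
$H$ to $G$. The inclusion of $G$ in $H$ is also a para-isomorphism.
\end{reversethm}

The last assertion may be compared with a criterion of O'Sullivan
\cite[Corollary~2.3]{OSullivan}, which allows $[H,H]$ to be nilpotent of class
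two but requires a suitable power of $[H,H]$ to lie in $[G,G]$.

\subsection{The Telescope Theorem}
The five assertions of \cite[Theorem~5.8]{BMO2} are stated and proved, for the
telescope as it is defined there, in Theorem~\ref{thm:telescope}. Our argument
also shows that the symmetry does not depend on residual nilpotence.

\begin{generalthm}
Let $G$ and $H$ be finitely generated metabelian groups. If $H$ is para-$G$,
then $G$ is para-$H$.
\end{generalthm}

\section{The arrangement of the rest of this paper}\label{section:arrange}

\subsection{Definitions and notation}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The lower central series of $X$ is
given by $\g_1(X)=X$ and $\g_{n+1}(X)=[\g_n(X),X]$. Three elementary facts will
be used.

\begin{enumerate}
\item[(F1)] If two of $f$, $g$ and $gf$ are para-isomorphisms, so is the third.
If $gf$ and $fg$ are para-isomorphisms, so are $f$ and $g$. Both statements hold
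because they hold for bijections.
\item[(F2)] A para-isomorphism from a residually nilpotent group $X$ is
injective, since its kernel lies in every $\g_n(X)$. (This is the theorem of
Magnus quoted in \cite[\S2]{BMO2}.)
\item[(F3)] A homomorphism $X\to Y$ is an isomorphism if it maps a normal
subgroup $M$ bijectively onto a normal subgroup $N$ and induces a bijection
$X/M\to Y/N$.
\end{enumerate}

Throughout, $G$ is a metabelian group and
\[
A=[G,G],\qquad R=\Z[G/A],\qquad S=1+I,
\]
where $I$ is the augmentation ideal of $R$. The image of $y\in G$ in $R$ is
denoted by $\bar y$. If $G\leq L$, then any abelian normal subgroup $M$ of $L$
containing $A$ is an $R$-module by conjugation. We write such modules
additively, so that $[m,y]=m(\bar y-1)$ for $m\in M$ and $y\in G$.

In \S\ref{section:prep} we prove two standard lemmas and recall the definition of
the telescope. The Telescope Theorem is proved in \S\ref{section:proof}.
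Theorem~\ref{thm:general} and an example occupy \S\ref{section:conseq}
and~\S\ref{section:example}, on which nothing else depends.

\section{Preparations for the Telescope Theorem}\label{section:prep}

\subsection{The maps $\theta_s$}
For each $s\in S$ fix an expression
\[
s=1+\sum_{i=1}^k e_i(\bar y_i-1)\qquad (y_i\in G,\ e_i\in\Z).
\]
On {\em every} metabelian group $L$ containing $G$, including $G$ itself, define
\[
\theta_s(x)=x[x,y_1]^{e_1}\cdots[x,y_k]^{e_k}\qquad (x\in L).
\]
Since the $y_i$ lie in $G$, we have $\theta_s(G)\subseteq G$.

\begin{lemma}\label{lemma:theta}
Let $L$ be a metabelian group containing $G$ and let $s\in S$.
\begin{enumerate}
\item The map $\theta_s\colon L\to L$ is a para-isomorphism.
\item If $M$ is an abelian subgroup of $L$ containing $[L,L]$, then $\theta_s$ is
multiplication by $s$ on $M$ and induces the identity on $L/M$.
\end{enumerate}
\end{lemma}

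\begin{proof}
Put $d(x)=\prod_i[x,y_i]^{e_i}$. As $[xz,y]=[x,y]^z[z,y]$ and $[L,L]$ is abelian,
$d(xz)=d(x)^zd(z)$. Hence $xz\,d(xz)=x\,d(x)\,z\,d(z)$, and $\theta_s$ is a
homomorphism. If $x\in\g_n(L)$ then $d(x)\in\g_{n+1}(L)$. So $\theta_s$ induces
the identity on each $\g_n(L)/\g_{n+1}(L)$, and (1) follows from (F3) by
induction on $n$. For (2), note that $d(L)\subseteq M$ and that
$\theta_s(m)=m+\sum_i e_i\,m(\bar y_i-1)=ms$ for $m\in M$.
\end{proof}

\subsection{Nakayama's lemma}
We include a proof of the form that we need (cf.\ \cite[Corollary~2.5]{AM}).

\begin{lemma}\label{lemma:nak}
If $N$ is a finitely generated $R$-module and $N=NI$, then $Ns=0$ for some
$s\in S$.
\end{lemma}

\begin{proof}
We use induction on the number of generators, the case $N=0$ being trivial. Let
$m$ be one of them. The result for $N/mR$ gives $u\in S$ with $Nu\subseteq mR$.
Then $Nu=NuI\subseteq mI$, so $mu=m\alpha$ for some $\alpha\in I$. Take
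$s=u(u-\alpha)$.
\end{proof}

\subsection{The definition of the telescope}
Let $G$ be an $\M$-group. The module $A_S$ consists of the fractions $a/s$ with
$a\in A$ and $s\in S$, where $a/s=b/u$ if $au-bs$ is annihilated by an element
of $S$. Each $s\in S$ acts bijectively on $A_S$. The subgroup
$K=\{(a^{-1},a/1)\mid a\in A\}$ of $G\ltimes A_S$ is normal, because it is
normalized by $G$ and centralized by $A_S$.

\begin{definition}[{\cite[Definition~5.2]{BMO2}}]
The {\em telescope} of $G$ is $\tau(G)=(G\ltimes A_S)/K$.
\end{definition}

By Lemma~\ref{lemma:theta} and (F2), each $\theta_s$ is injective on $G$, and so
each $s\in S$ acts injectively on $A$. Thus $a\mapsto a/1$ is injective and $K$
meets both factors of $G\ltimes A_S$ trivially. We may therefore regard $G$ and
$A_S$ as subgroups of $\tau(G)$, with $a$ identified with $a/1$. Then
\begin{equation}\label{eq:tau}
\tau(G)=GA_S,\qquad G\cap A_S=A,\qquad \tau(G)/A_S\cong G/A.
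\end{equation}
In particular $\tau(G)$ is metabelian, and its derived group lies in $A_S$.

\section{The formulation and proof of the Telescope Theorem}\label{section:proof}

\subsection{A key lemma}

\begin{lemma}\label{lemma:key}
Let $L$ be a metabelian group containing $G$, and suppose that
$\theta_s(L)\leq G$ for some $s\in S$. Then the inclusion $G\to L$ and the map
$\theta_s\colon L\to G$ are both para-isomorphisms.
\end{lemma}

\begin{proof}
Their two composites are $\theta_s\colon G\to G$ and $\theta_s\colon L\to L$.
Apply Lemma~\ref{lemma:theta}(1) and (F1).
\end{proof}

\begin{theorem}\label{thm:reverse}
Let $H$ be a finitely generated metabelian group with derived group $B$, and let
$G$ be a subgroup such that $H=GB$. Then for some $s\in S$ we have
$Bs\subseteq A$ and $\theta_s(H)\leq G$. The inclusion $G\to H$ and the map
$\theta_s\colon H\to G$ are para-isomorphisms.
\end{theorem}

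\begin{proof}
The group $B$ is the normal closure in $H$ of the commutators of finitely many
generators. Since $H=GB$, these commutators generate $B$ as an $R$-module. Modulo
the normal subgroup $A+BI$ of $H$, the image of $B$ is central and that of $G$ is
abelian, so the image of $H$ is abelian. Hence $B=A+BI$, and
Lemma~\ref{lemma:nak}, applied to $B/A$, gives $s\in S$ with $Bs\subseteq A$.
By Lemma~\ref{lemma:theta}(2),
\[
\theta_s(H)=\theta_s(G)\,\theta_s(B)\subseteq GA=G.
\]
Lemma~\ref{lemma:key} completes the proof.
\end{proof}

\subsection{The Telescope Theorem}

\begin{theorem}[Baumslag, Mikhailov and Orr]\label{thm:telescope}
For $\M$-groups $G$ and $H$:
\begin{enumerate}
\item $\tau(G)$ is the union of an ascending sequence of subgroups, each
isomorphic to $G$;
\item $\tau(G)$ is para-$G$, by way of the inclusion;
\item $H$ is para-$G$ exactly when $\tau(G)\cong\tau(H)$;
\item if $H$ is para-$G$, then $G$ is para-$H$;
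\item if $H$ is para-$G$, then each of $G$ and $H$ embeds in the other.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the two assertions which do not mention the telescope.

\smallskip
(4) and (5). Suppose that $H$ is para-$G$, and put $B=[H,H]$. By (F2) we may
assume that $G\leq H$ and that the inclusion is a para-isomorphism. Then $H=GB$,
and Theorem~\ref{thm:reverse} provides a para-isomorphism $H\to G$. It is
injective by (F2).

\smallskip
(1). By Lemma~\ref{lemma:theta}(2), $\theta_s$ is bijective on $A_S$ and induces
the identity on $\tau(G)/A_S$. By (F3) it is an automorphism of $\tau(G)$, so
$G_s=\theta_s^{-1}(G)$ is a subgroup isomorphic to $G$. For $g\in G$ and
$m\in A_S$, the element $\theta_s(gm)=\theta_s(g)\cdot(ms)$ lies in $G$ precisely
when $ms\in G\cap A_S=A$. Therefore
\[
G_s=G\cdot\{a/s\mid a\in A\}.
\]
It follows that $G\leq G_s\leq G_{su}$ for all $s,u\in S$ and that the $G_s$
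cover $\tau(G)$. List the countable set $S$ as $s_1,s_2,\dots$. The subgroups
$G_{s_1\cdots s_n}$ form the required sequence.

\smallskip
(2). Lemma~\ref{lemma:key}, with $L=G_s$, shows that the inclusion $G\to G_s$ is
a para-isomorphism. In other words, for every $n$,
\[
G_s=G\,\g_n(G_s)\qquad\text{and}\qquad G\cap\g_n(G_s)=\g_n(G).
\]
By (1), $\g_n(\tau(G))$ is the union of the $\g_n(G_s)$. So the same two
equations hold with $\tau(G)$ in place of $G_s$.

\smallskip
(3). Suppose that $H$ is para-$G$, and take $G\leq H$ as in the proof of (4). The
inclusion identifies $G/A$ with $H/B$, so the two groups have the same $R$ and
$S$. By Theorem~\ref{thm:reverse}, $Bs\subseteq A\subseteq B$ for some $s\in S$.
The natural injection $A_S\to B_S$ is thus onto, since $b/u=bs/us$. Together with
the inclusion of $G$ in $H$ it induces a homomorphism $\tau(G)\to\tau(H)$, which
is an isomorphism by \eqref{eq:tau} and (F3).

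Conversely, let $f\colon\tau(G)\to\tau(H)$ be an isomorphism. As $G$ is finitely
generated, the proof of (1), applied to $H$, gives an automorphism $\theta$ of
$\tau(H)$ with $f(G)\leq\theta^{-1}(H)$. The isomorphism $\theta f$ then
restricts to a homomorphism $G\to H$. By (2), the inclusions $G\to\tau(G)$ and
$H\to\tau(H)$ are para-isomorphisms. By (F1), so is this restriction.
\end{proof}

\section{A consequence of the proof}\label{section:conseq}

Here we use Krull's intersection theorem \cite[Theorem~10.17]{AM}: {\em if $I$ is
an ideal of a commutative Noetherian ring and $M$ is a finitely generated module,
then each element of $\bigcap_n MI^n$ is annihilated by some element of $1+I$.}

\begin{theorem}\label{thm:general}
Let $G$ and $H$ be finitely generated metabelian groups. If $H$ is para-$G$,
then $G$ is para-$H$.
\end{theorem}

\begin{proof}
Let $\phi\colon G\to H$ be a para-isomorphism. Theorem~\ref{thm:reverse}, applied
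to $\phi(G)\leq H$, gives a para-isomorphism $\psi\colon H\to\phi(G)$ and shows
that the inclusion of $\phi(G)$ in $H$ is one too. By (F1), so is
$\phi\colon G\to\phi(G)$.

The kernel $N$ of $\phi$ lies in $\g_{n+2}(G)=AI^n$ for every $n$. Since $R$ is
Noetherian and $A$ is a finitely generated $R$-module, so is $N$, and Krull's
theorem yields a single $s\in S$ with $Ns=0$. Hence $\theta_s\colon G\to G$
factors as $\rho\phi$ for a homomorphism $\rho\colon\phi(G)\to G$. By
Lemma~\ref{lemma:theta} and (F1), $\rho$ is a para-isomorphism, and therefore so
is $\rho\psi\colon H\to G$.
\end{proof}

\section{An example}\label{section:example}

Let $W=\langle a\rangle\wr\langle t\rangle$ be the wreath product of two infinite
cyclic groups, and let $V$ be the subgroup generated by $a^{-1}(a^2)^t$,
$a^2(a^t)^{-1}$ and $t$. This pair is given in \cite[\S2]{BMO2} as an example of
non-isomorphic groups with the same lower central quotients. Take $G=V$ and
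$s=1-(\bar t-1)$, so that
\[
\theta_s(x)=x[x,t]^{-1}.
\]
Then $\theta_s(t)=t$ and $\theta_s(a)=a^2(a^t)^{-1}$, whence $\theta_s(W)\leq V$.
By Lemma~\ref{lemma:key}, the inclusion $V\to W$ and the map
$\theta_s\colon W\to V$ are para-isomorphisms.

\end{document}
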